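# Optimal stable ranges for moduli spaces of flat unitary connections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramras determined the homotopy type of the limit, as $n\to\infty$, of the moduli spaces $M_n$ of flat $U(n)$-connections on an aspherical surface. We show that $M_n$ already has this homotopy type in an explicit range of degrees. For orientable surfaces of genus $g\ge2$, the map $M_n\to M_\infty$ is rationally exactly $(2n+2)$-connected, provided $n\geq 2$ and $(g,n)\ne(2,2)$. The integral range is $3\log_2n+O(1)$, and 2-torsion shows that it is attained for infinitely many $n$. We also treat free groups and non-orientable surfaces.

## 1. Introduction

Let $\Sigma$ be one of the following:

* **(O)** a closed orientable surface of genus $g\ge2$, in which case we put $h=2g$;
* **(F)** a wedge of $h\ge2$ circles;
* **(N)** a closed aspherical non-orientable surface.

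Put $R_n=\operatorname{Hom}(\pi_1\Sigma,U(n))$ and $M_n=R_n/U(n)$. Adding a trivial summand gives inclusions $M_n\subset M_{n+1}$ and maps $\iota_n:M_n\to M_\infty=\operatorname{colim}M_n$.

### Previous results

Ramras [R, Theorem 5.1] proved that $M_\infty\simeq\operatorname{Sym}^\infty\Sigma\simeq(S^1)^{2g}\times\mathbb{CP}^\infty$ in case (O), and that $M_\infty$ is homotopy equivalent to two disjoint tori in case (N). Lawton and Ramras [LR] deduced the $SU$ analogue for orientable surfaces. Lawson [Law] proved that $M_\infty\simeq(S^1)^h$ in case (F). These proofs use group completion, and give no information about an individual $M_n$.

For finite $n$, the best results I know are the following.

* The group $\pi_1M_n$ was computed in cases (O) and (F) in [LR, BLR].
* Florentino, Lawton and Ramras [FLR] proved that $\pi_2M_n=0$ in case (F). See [GLR] for other structure groups.
* The rational cohomology is known in rank two [CLM, Ba], as are a few small homotopy types [FL].
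* The homotopy groups of the irreducible locus are known in a range [DU, FLR]. They differ from those of $M_n$.
* For free abelian groups, rational homological stability was proved in [RS].

To my knowledge, no stable range tending to infinity was known for the spaces $M_n$ in cases (O), (F) and (N).

### New results

A map is *$d$-connected* if it is bijective on $\pi_i$ for $i<d$ and surjective on $\pi_d$. Put
$$\lambda(n)=\lceil3\log_2n\rceil,\qquad c(n)=\min\{2n+1,\ \lambda(n+1)+2\}.$$

**Theorem A.** *Assume (O) or (F).*

1. *For $n\ge2$, the map $\iota_n$ is $c(n)$-connected.*
2. *For every $j\ge3$, we have $H^{3j+3}(M_{2^j},M_{2^j-1};\mathbb F_2)\neq0$. For at least one $n\in\{2^j-1,2^j\}$, the map $\iota_n$ is not $(c(n)+1)$-connected.*

Let $\mathfrak p=\bigoplus_{m\geq1}\mathfrak p_m$ be the graded rational Lie algebra on $h$ generators of weight one, with no relations in case (F) and the single relation $\sum[a_i,b_i]=0$ in case (O). The dimensions $p_m=\dim\mathfrak p_m$ are determined by $\prod(1-t^m)^{p_m}=1-ht$ and $1-ht+t^2$, respectively. Put
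$$\Delta_n=hp_n-p_{n+1}\ \text{ in case (F)},\qquad\Delta_n=hp_n-p_{n+1}-p_{n-1}\ \text{ in case (O)}.$$

**Theorem B.** *Assume (O) or (F), let $n\ge2$, and in case (O) exclude $(g,n)=(2,2)$. Then $\iota_n$ is rationally $(2n+2)$-connected. Moreover:*

1. *In case (O), $\dim\pi_{2n+2}(M_n)\otimes\mathbb Q\ge\Delta_n>0$. Hence $\iota_n$ is not rationally $(2n+3)$-connected.*
2. *In case (F), $\dim\pi_{2n+2}(M_n)\otimes\mathbb Q=\Delta_n$.*

**Theorem C.** *In case (N), for $n\ge3$, the map $\iota_n$ is $\min\{n-1,\lambda(n+1)-2\}$-connected and rationally $(n-1)$-connected.*

In cases (O) and (F), the $SU(n)$ moduli space is the fibre of the bundle $\det:M_n\to M_1$, so it has the same higher homotopy groups as $M_n$. For example, the moduli space of semistable bundles of rank $n\ge2$ with trivial determinant on a curve of genus $g\ge2$ has $\pi_2=\mathbb Z$ and $\pi_i=0$ for $3\le i<c(n)$.

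In case (F), the results transfer to the $GL_n(\mathbb C)$ and $SL_n(\mathbb C)$ character varieties by [FL]. Theorem B agrees with the known equivalences $SU(2)^3/SU(2)\simeq S^6$ and $SU(3)^2/SU(3)\simeq S^8$.

I do not determine the exact integral connectivity for every $n$, and I do not claim that Theorem C is optimal.

### Method

Yang–Mills theory controls the Borel construction of $R_n$. We pass to $M_n$ by a simultaneous induction on the compactly supported cohomology of $M_n\setminus M_{n-1}$ and of the irreducible locus. A bar construction bounds the second in terms of the first, and a Leray spectral sequence bounds the first in terms of the second.

Filtering by irreducible summands comes from Lawson [Law]. The use of vanishing lines for bar constructions is in the spirit of Galatius, Kupers and Randal-Williams [GKR].

## 2. Set-up

### The input from gauge theory

Let $X_n=(R_n)_{hU(n)}$ and $Y_n=\operatorname{Map}(\Sigma,BU(n))$, taking only the degree-zero component in case (O). The tautological bundle gives maps $X_n\to Y_n$ over $BU(n)$, compatible up to homotopy with direct sum. On fibres this is the map $\rho\mapsto B\rho$. We use the following fact.

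**(G)** *The map $X_n\to Y_n$ is a weak equivalence in case (F), is $(2g(n-1)+1)$-connected in case (O), and is $(n-1)$-connected in case (N). In case (O) it is a weak equivalence for $n\le1$.*

The two connectivity bounds are contained in [R, Theorem 3.4]. The other assertions are elementary.

### Coefficients

Let $J=M_1$ be the character group, and fix a homomorphic retraction onto its identity component $J^0$. Fix a field $k$ and a character $\chi:\pi_1J^0\to k^\times$. Pulling back by the determinant gives a rank-one local system $\mathcal L$ on every $M_n$.

The local system on the torus $J^0$ is trivialized at the identity. It is therefore multiplicative in a unique way, which is associative and commutative. So $\mathcal L$ is compatible with all direct sum maps.

In §§2–6, cohomology is twisted by $\mathcal L$, and homology means its dual. We call the case $\chi=1$ *untwisted*.

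For a graded vector space $V$, let $\nu(V)$ be the least degree in which it is nonzero, with $\nu(0)=\infty$. For a locally compact space $X$, put $\nu(X)=\nu(H_c^*(X))$. Then $\nu$ is additive on products. For $Z\subset X$ closed,
$$\nu(X)\ge\min\{\nu(Z),\nu(X\setminus Z)\},\qquad\nu(X\setminus Z)\ge\min\{\nu(X),\nu(Z)+1\}.$$

For $t\ge1$ and $c\ge0$ define
$$\sigma_t(c)=\begin{cases}tc&\text{if }\operatorname{char}k=0\text{ or }c\le1,\\ c+2t-2&\text{otherwise.}\end{cases}$$

The next lemma is a twisted form of results of Dold and Puppe [DP].

**Lemma 1.** *Let $X=\bar X\setminus\partial X$, where $(\bar X,\partial X)$ is a finite simplicial pair carrying a rank-one local system.*

1. *If $\nu(X)\ge c$, then $\nu(\operatorname{Sym}^tX)\ge\sigma_t(c)$.*
2. *If $k=\mathbb F_2$ and $\nu(X)=c\ge2$, then $\nu(\operatorname{Sym}^2X)=c+2$.*
3. *If $\dim H^1_c(X)=h$, then $\dim H_c^2(\operatorname{Sym}^2X)\ge\binom h2$.*

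*Proof.* Let $V$ be the simplicial vector space of twisted chains of the pair. It is a sum of lines indexed by the simplices outside $\partial X$. Its levelwise symmetric power is therefore the corresponding object for $\operatorname{Sym}^tX\subset\operatorname{Sym}^t\bar X$.

By Dold–Kan, $V$ is simplicially homotopy equivalent to the reduced chains of a wedge of spheres $K$. Levelwise functors preserve simplicial homotopies, so
$$H_c^*(\operatorname{Sym}^tX)\cong\tilde H^*(K^{\wedge t}/\mathfrak S_t;k).$$

In characteristic zero, (1) follows by transfer. In general it follows from the décalage equivalences [Il, I.4.3.2.1] for connective $V'$,
$$L\operatorname{Sym}^t(V'[1])\simeq(L\Lambda^tV')[t],\qquad L\operatorname{Sym}^t(V'[2])\simeq(L\Gamma^tV')[2t],$$
since the derived divided power $L\Gamma^t$ does not lower connectivity.

Finally, $K^{\wedge2}/\mathfrak S_2$ has a wedge summand $S^{c+1}\wedge\mathbb{RP}^{c-1}$ for each sphere $S^c$ of $K$ with $c\geq1$, and a summand $S^{a+b}$ for each pair of distinct spheres $S^a,S^b$. This gives (2) and (3). ∎

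### The spaces to be estimated

Let $R_n^\circ\subset R_n$ be the open set of representations with no nonzero invariant vector. Put
$$P_n=R_n^\circ/U(n)=M_n\setminus M_{n-1},$$
with $P_0$ a point, and let $N_n\subset P_n$ be the irreducible locus. These sets are semialgebraic, so Lemma 1 applies to $N_n$ and $N_n\times\mathbb R$. Define
$$r_n=\nu(P_n),\qquad q_n=\nu(N_n),\qquad x_n=\nu\big(H^*_{c,U(n)}(R_n^\circ)\big).$$
The last group is Borel cohomology with compact supports, computed using Stiefel manifolds as approximations to $EU(n)$.

As an abstract monoid, $P=\coprod P_n$ is free commutative on $\coprod N_n$. The sum maps $P_a\times P_b\to P_{a+b}$ are proper with finite fibres. Hence
$$\mathcal R=\bigoplus\mathcal R_{n,d},\qquad\mathcal R_{n,d}=H^d_c(P_n)^\vee,$$
is a graded-commutative algebra. We call $n$ the *weight*. For complexes of graded vector spaces, *total degree* means homological degree plus internal degree.

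The *length* of a representation is its number of irreducible summands. The locus of length at least $\ell$ is closed in $P_n$. The locus of length exactly $\ell$ is the topological disjoint union of the strata
$$P_\tau\cong\prod_m\operatorname{Sym}^{t_m}N_m,\qquad\tau=(t_m),\quad\sum mt_m=n,\quad\sum t_m=\ell.$$
Indeed, the proper map $\prod P_m^{t_m}\to P_n$ meets the length-$\ell$ locus exactly in $P_\tau$, and the preimage of $P_\tau$ is $\prod N_m^{t_m}$.

## 3. The Borel construction

**Proposition 2.**

1. *In case (N), $x_n\ge n-1$.*
2. *In cases (O) and (F), $x_n\ge2n$ for $n\ge2$, except in the untwisted case (O) with $n=2$.*
3. *In that exceptional case, $x_2=2$ and $H^2_{c,U(2)}(R_2^\circ)^\vee\cong k$. The pairing $H_1(J)\otimes H_1(J)\to k$ induced by direct sum is the intersection form.*
4. *Let $\operatorname{char}k=0$ and $n\ge3$. In case (F), $x_n\ge2n+2$. In case (O), $x_n\ge2n+1$ unless $(g,n)=(2,3)$.*

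*Proof.* **Step 1: a spectral sequence.** Put $\mathcal K=\bigoplus H_*(X_n)$ and $\mathcal K'=\bigoplus H_*(Y_n)$, the latter in cases (O) and (F). These are modules over
$$S=\bigoplus H_*(BU(n))=k[b_0,b_1,\dots],$$
where $b_i$ has weight 1 and degree $2i$.

Consider the space of pairs $(\rho,T)$, where $\rho\in R_n$ and $T$ is a positive semidefinite Hermitian operator whose image consists of $\rho$-invariant vectors. The fibre over $\rho\in R_n^\circ$ is a point. Every other fibre is a closed cone of positive semidefinite matrices, which has no compactly supported cohomology. So this space has the same $H^*_{c,U(n)}$ as $R_n^\circ$.

Filter it by the number $s$ of distinct positive eigenvalues of $T$. The strata are
$$\big(U(n)\times_{U(n_0)\times\dots\times U(n_s)}R_{n_0}\big)\times\{0<u_1<\dots<u_s\},\qquad n_1,\dots,n_s>0.$$
The faces $u_1=0$ and $u_i=u_{i+1}$ are given by direct sum, and the face $u_s=\infty$ contributes zero. The homological $E^1$-page is therefore the normalized bar complex, and we obtain
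$$\operatorname{Tor}^S(\mathcal K,k)\Longrightarrow\bigoplus_nH^*_{c,U(n)}(R_n^\circ)^\vee.\tag{1}$$
We compute Tor with the Koszul complex $\mathcal K\otimes\bigwedge[\xi_0,\xi_1,\dots]$, where $\xi_i$ has weight 1 and total degree $2i+1$.

**Step 2: case (N).** The homotopy fibres of $Y_{n-1}\to Y_n$ are section spaces of $S^{2n-1}$-bundles over $\Sigma$, so this map is $(2n-3)$-connected. By (G), $X_{n-1}\to X_n$ is $(n-2)$-connected. Thus the homology of $\mathcal K\otimes\bigwedge[\xi_0]$ in weight $n$ lies in total degrees at least $n-1$. Adjoining the other $\xi_i$ preserves this bound, which proves part 1.

**Step 3: replacing $\mathcal K$ by $\mathcal K'$.** Define the *excess* of an element as its total degree minus twice its weight. Every monomial in the $\xi_i$ has excess at least 0, except $\xi_0$, which has excess $-1$.

In case (F), $\mathcal K=\mathcal K'$. In case (O), (G) shows that the cone of $\mathcal K\to\mathcal K'$ has homology only in weights $m\ge2$, with excess at least $2(g-1)(m-1)$. The Koszul homology of the cone thus has excess at least 1. In weight $n$ it has excess at least 2 unless $(g,n)=(2,3)$. It therefore suffices to prove the required bounds for $\operatorname{Tor}^S(\mathcal K',k)$.

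Suppose that $\chi\ne1$. Then $H^*(U(n)^h)=0$ for $n\ge1$. The based mapping space is equivalent to $U(n)^h$ in case (F). In case (O) it is a principal fibration over $U(n)^h$ with connected fibre $\Omega SU(n)$. Serre spectral sequences give $H^*(Y_n)=0$ for $n\ge1$. So Tor is $\bigwedge[\xi_0,\xi_1,\dots]$, which in weight $n$ begins in total degree $n^2$. This settles the twisted cases.

**Step 4: the untwisted cases.** Let $c_i$, $a_i^\gamma$ ($1\le\gamma\le h$) and $f_i$ be the Künneth components of the $i$th Chern class of the universal bundle on $Y_n\times\Sigma$. Their degrees are $2i$, $2i-1$ and $2i-2$. We have $f_1=0$, and the $f_i$ are absent in case (F).

We use three facts from [AB, Theorem 2.15 and Proposition 2.20], which follow from Leray–Hirsch in case (F):

* $H^*(Y_n;\mathbb Z)$ is torsion-free;
* $H^*(Y_n;\mathbb Q)$ is free graded-commutative on these components for $1\le i\le n$, omitting $f_1$;
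* $H^*(Y_n;\mathbb Z)$ is generated by stable characteristic classes, so it surjects onto $H^*(Y_{n-1};\mathbb Z)$.

Let $I_n=\ker(H^*(Y_n)\to H^*(Y_{n-1}))$, with $I_0=k$. Its graded dimension does not depend on $k$. In weight $n$, the dual of $\mathcal K'\otimes\bigwedge[\xi_0,\xi_1]$ is quasi-isomorphic to the two-term complex
$$D:I_n^d\to I_{n-1}^{d-2},$$
whose target has total degree $d+1$. Here $D$ is dual to multiplication by $b_1$. By the Whitney formula, $D$ is a derivation over the restriction map, and it sends $c_i,a_i^\gamma,f_i$ to $c_{i-1},a_{i-1}^\gamma,f_{i-1}$.

In case (F), $I_n$ begins in degree $2n-1$, with basis $a_n^\gamma$. So $D$ is bijective for $d\le2n-1$ when $n\ge2$.

In case (O), we claim that for $n\ge2$ the classes $f_n$, $a_n^\gamma$, $f_na_1^\gamma$ form a basis of $I_n^{\le2n-1}$ over every field. Their number is correct. By applying $D$ repeatedly, it suffices to prove independence for $n=2$. Pull back along the sum map from $(J\times BU(1))^2$. With $\omega$ the intersection form and $z,z'$ the degree-two generators, the classes become, up to sign,
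$$f=\sum\omega_{\gamma\delta}\,a^\gamma a'^\delta,\qquad za'^\gamma+z'a^\gamma,\qquad f\cdot(a^\gamma+a'^\gamma).$$
These are independent, as one sees for the last family by looking at the component in $H^2(J)\otimes H^1(J)$. This proves the claim. So $D$ is bijective for $d\le2n-1$ when $n\ge3$.

Now let $\operatorname{char}k=0$ and $n\ge3$. Let $V_n$ be the span of $c_n,a_n^\gamma,f_n$. The map $D$ kills the square of the ideal $I_n$, which lies in degrees at least $4n-4$. On the quotient it is the surjection
$$H^*(Y_{n-1})\otimes V_n\cong H^*(Y_{n-1})\otimes V_{n-1}\xrightarrow{\text{multiply}}I_{n-1}.$$
The kernel of the multiplication lies in $I_{n-1}\otimes V_{n-1}$ and does not contain $f_{n-1}\otimes f_{n-1}$. Hence $\ker D$ lies in degrees at least $4n-5$ in case (O), and at least $4n-4$ in case (F).

In weight 1, $D:I_1\to k$ is onto. We thus have the following lower bounds for the excess of the homology of $\mathcal K'\otimes\bigwedge[\xi_0,\xi_1]$.

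| weight | 0 | 1 | 2 | $\ge3$ | $\ge3$, characteristic 0 |
|---|---|---|---|---|---|
| (O) | 0 | −1 | −2 | 0 | 1 |
| (F) | 0 | −1 | 0 | 0 | 2 |

Each remaining $\xi_i$ has excess at least 3. Parts 2 and 4 follow.

In case (O), the part of excess $-2$ is one-dimensional and is detected by $f_2$. It lies in $\operatorname{Tor}_0$, because $f_2$ vanishes on $Y_1\times BU(1)$. It survives in (1), because $\operatorname{Tor}_{\ge2}$ lies in total degrees at least 4. The formula for $f$ now gives part 3. ∎

## 4. Two estimates

### The bar construction

Let $\mathcal B_n$ be the space of conjugacy classes of pairs $(\rho,T)$, where $\rho\in R_n^\circ$ and $T$ is a Hermitian operator commuting with $\rho$. Filtering by the number of distinct eigenvalues gives the strata
$$P_{n_1}\times\dots\times P_{n_s}\times\{u_1<\dots<u_s\}.$$
As in (1), we obtain a spectral sequence
$$\operatorname{Tor}^{\mathcal R}(k,k)\Longrightarrow\bigoplus_nH_c^*(\mathcal B_n)^\vee.\tag{2}$$

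We may instead filter by the length of $\rho$. The preimage of $P_\tau$ is $\prod_m\operatorname{Sym}^{t_m}(N_m\times\mathbb R)$. Let $\mathcal D_n\subset\mathcal B_n$ be the closed set where $\rho$ is reducible. Its complement is $N_n\times\mathbb R$, so
$$q_n\ge\min\{\nu(\mathcal B_n)-1,\ \nu(\mathcal D_n)\},\qquad\nu(\mathcal D_n)\ge\min_{\sum t_m\ge2}\ \sum_m\sigma_{t_m}(q_m+1).\tag{3}$$
Here and below, terms with $t=0$ are omitted.

**Lemma 3.** *Let $\Lambda\subset\mathcal R$ be either $k$ or an exterior subalgebra on two elements of $\mathcal R_{1,1}$. Put $W=\mathcal R/\Lambda$ (a quotient of $\Lambda$-modules), $w_m=\nu(W_m)$, and*
$$\mu(n)=\min\Big\{2n_0+\sum_{i=1}^s(w_{n_i}+1)\ :\ n=n_0+\dots+n_s,\ \ s,n_0\ge0,\ \ n_1,\dots,n_s\geq 1\Big\}.$$
*Then $\nu(\mathcal B_n)\ge\mu(n)$. If $C(-)$ denotes the normalized Hochschild complex, the homology of $C(\mathcal R)/C(\Lambda)$ in weight $n$ lies in total degrees at least $\mu(n)-1$.*

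*Proof.* Filter the bar and Hochschild complexes by the number of tensor factors outside $\Lambda$. On associated graded complexes, this replaces $\mathcal R$ by the square-zero extension $\Lambda\oplus W$. Filter again by the total weight of the $W$-factors. This makes the augmentation ideal of $\Lambda$ act by zero on $W$. Both filtrations are finite in each weight.

Now the $W$-factors cut each word into strings of elements of $\Lambda$, and the differential acts on these strings separately. Each string computes $\operatorname{Tor}^\Lambda(k,k)$. This includes a cyclic string containing the zeroth Hochschild factor, which computes $k\otimes^L_\Lambda\Lambda\otimes^L_\Lambda k$.

In weight $m$, $\operatorname{Tor}^\Lambda(k,k)$ is concentrated in total degree $2m$. A $W$-factor of weight $m$ contributes at least $w_m+1$, or at least $w_m$ if it is the zeroth Hochschild factor. Together with (2), this proves both statements. ∎

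### The Leray spectral sequence

Let $\mathcal H^q=\mathcal H_n^q$ be the restriction to $P_n$ of the $q$th higher direct image of the constant sheaf $k$ under $X_n\to M_n$. There is a spectral sequence
$$E_2^{p,q}=H_c^p(P_n;\mathcal H^q\otimes\mathcal L)\Longrightarrow H^{p+q}_{c,U(n)}(R_n^\circ).\tag{4}$$
The stalk of $\mathcal H^*$ at $\rho$ is $H^*(BG_\rho;k)$, where the stabilizer $G_\rho$ is a product of unitary groups. So $\mathcal H^0=k$, and the odd rows vanish.

Let $y_n$ be the least $p+q$ such that $q>0$ and $E_2^{p,q}\ne0$. The spectral sequence gives two facts.

* **(L1)** We have $r_n\ge\min\{x_n,y_n+1\}$. The edge map $H^d_c(P_n)\to H^d_{c,U(n)}(R_n^\circ)$ is bijective for $d<y_n$.
* **(L2)** If $d\le y_n$ and $d<x_n$, then $d_3:E_2^{d-2,2}\to H_c^{d+1}(P_n)$ is injective.

**Lemma 4.** *For $j\ge1$, the sheaf $\mathcal H_n^{2j}$ has a finite filtration whose subquotients are the sheaves $F_!k$ associated with the sum maps*
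$$F:P_a\times\prod_{m,i\ge1}\operatorname{Sym}^{t_{m,i}}N_m\to P_n,\qquad a+\sum mt_{m,i}=n,\quad\sum it_{m,i}=j.$$
*For $j=1$, the extension by zero of $k_{N_n}$ is a subsheaf in this filtration.*

*Proof.* If $\rho$ has length $\ell$, then $H^*(BG_\rho;k)$ consists of the polynomials in $z_1,\dots,z_\ell$ that are invariant under permutations of isomorphic summands. The orbit sums of monomials form a basis. They correspond to decompositions
$$\rho=\alpha_0\oplus\alpha_1\oplus\alpha_2\oplus\cdots$$
in the monoid $P$, where $\alpha_i$ collects the summands with exponent $i$.

For $a+b=n$, direct sum followed by a Künneth projection gives a map of sheaves
$$\phi_b:\mathcal H_n^{2j}\to\oplus_*(k_{P_a}\boxtimes\mathcal H_b^{2j}).$$
On the stalk at $\rho$, its component at $(\alpha,\beta)$ sets the variables of $\alpha$ equal to zero. It removes $\alpha$ from $\alpha_0$ when $\alpha$ is a summand of $\alpha_0$, and otherwise kills the basis element.

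Hence the subsheaf $\mathcal F^b=\bigcap_{b'<b}\ker\phi_{b'}$ has stalks spanned by the basis elements with $\dim\alpha_0\le n-b$. Checking on stalks shows that $\phi_b$ induces an isomorphism
$$\mathcal F^b/\mathcal F^{b+1}\cong\oplus_*(k_{P_a}\boxtimes\mathcal G_b),$$
where $\mathcal G_b\subset\mathcal H_b^{2j}$ is the subsheaf spanned by the basis elements with $\alpha_0=0$.

It remains to filter $\mathcal G_b$ by the strata $P_\tau\subset P_b$. Let $\pi:\prod N_m^{t_m}\to P_\tau$ be the quotient by $\mathfrak S=\prod\mathfrak S_{t_m}$. On $N_m$ the stabilizer is the centre, so $\mathcal H^*$ is the constant sheaf $k[z]$ there. Direct sum therefore gives a map
$$\mathcal H^*|_{P_\tau}\to\big(\pi_*k[z_1,\dots,z_\ell]\big)^{\mathfrak S},$$
and this is an isomorphism on stalks.

The target splits according to the $\mathfrak S$-orbits of monomials. An orbit with stabilizer $\prod\mathfrak S_{t_{m,i}}$ contributes the direct image of the constant sheaf on $\prod\operatorname{Sym}^{t_{m,i}}N_m$. The sheaf $\mathcal G_b$ corresponds to the orbits of degree $2j$ with all exponents positive.

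For $j=1$, the subsheaf $\mathcal F^n$ is the extension by zero of $k_{N_n}$. ∎

By Lemma 1, a subquotient in Lemma 4 contributes to (4) only in total degrees at least
$$r_a+\sum_{m,i}\big(\sigma_{t_{m,i}}(q_m)+2i\,t_{m,i}\big).\tag{5}$$

## 5. The induction

### Weights one and two

Assume (O) or (F). Since $P_1=N_1=J\setminus\{1\}$, we have $r_1=q_1\ge1$. Since $P_2\setminus N_2=\operatorname{Sym}^2N_1$, we have $q_2\ge\min\{r_2,3\}$. By (5), $y_2\ge\min\{q_2+2,4\}$.

Now (L1) gives $r_2\ge\min\{x_2,r_2+3,5\}$, and so $r_2\ge\min\{x_2,5\}$. Thus $r_2\ge4$, except in the untwisted case (O).

In the untwisted case (O), we get $r_2\ge2$ and $y_2\ge4$. By (L1) and Proposition 2(3), $\mathcal R_{2,2}\cong k$, and the product $\mathcal R_{1,1}\otimes\mathcal R_{1,1}\to\mathcal R_{2,2}$ is the intersection form. In this case let $\Lambda$ be the exterior algebra on a symplectic pair in $\mathcal R_{1,1}$. In all other cases, including (N), let $\Lambda=k$. Then
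$$w_1\ge1\ \text{ and }\ w_2\ge3\quad\text{in cases (O) and (F)}.\tag{6}$$

### The bounding function

Put $\epsilon=2$ in cases (O) and (F), and $\epsilon=1$ in case (N). Define
$$\theta(n)=\begin{cases}\epsilon n-1&\text{if }\operatorname{char}k=0\text{ or }n\le3,\\ \lambda(n)+3\epsilon-6&\text{if }\operatorname{char}k>0\text{ and }n\ge3.\end{cases}$$

The function $\lambda$ begins $0,3,5,6,7,8,9,9$. It satisfies $\lambda(n+1)\le\lambda(n)+1$ for $n\ge3$, and hence $\lambda(t)\le2t-1$. Also $\lambda(tm)\le\lambda(t)+\lambda(m)$. In positive characteristic, $\theta-\lambda$ is nonincreasing, so
$$0\le\theta(n+1)-\theta(n)\le\epsilon,\qquad\theta(tm)\le\theta(m)+\lambda(t).\tag{7}$$

Put $\kappa(b)=\epsilon b$ in characteristic zero, and $\kappa(b)=\min\{\epsilon b,3\}$ otherwise. Then $\kappa(b)\le\theta(b)+1$. Moreover $\theta(a+b)\le\theta(a)+\kappa(b)$ whenever $a\ge b$. Adding parts one at a time to the largest part gives the following rule.

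**(M)** *If $n=\sum n_i$ and $e_i\ge\max\{\theta(n_i)+\delta,\kappa(n_i)\}$ for all $i$, then $\sum e_i\ge\theta(n)+\delta$. When $\delta\ge1$, the condition involving $\kappa$ is automatic.*

**Proposition 5.** *For all $n\ge1$, we have $w_n\ge\theta(n)$ and $q_n\ge\theta(n)$.*

*Proof.* The case $n=1$ is clear. Let $n\ge2$, and assume the result in smaller weights.

First consider the bar construction. Since $2n_0\ge\theta(n_0)+1$, Lemma 3 and (M) give
$$\nu(\mathcal B_n)\ge\mu(n)\ge\min\{w_n,\theta(n)\}+1.\tag{8}$$

Consider a term $e=\sigma_t(\theta(m)+1)$ arising in (3). There are two possibilities.

* If $\operatorname{char}k=0$, or $t=1$, or $\theta(m)=0$, then $e=t(\theta(m)+1)\ge\theta(tm)+1$ by (M).
* Otherwise $e=\theta(m)+2t-1\ge\max\{\theta(tm),3\}$ by (7).

Applying (M) with $\delta=0$, and then (3), gives
$$\nu(\mathcal D_n)\ge\theta(n),\qquad q_n\ge\min\{w_n,\theta(n)\}.\tag{9}$$
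The first bound holds for each stratum of $\mathcal D_n$ separately.

Next consider (5). We have $\sigma_t(\theta(m))+2t\ge\theta(tm)+2$. Indeed, the left side is either $t(\theta(m)+2)$, to which (M) applies, or $\theta(m)+4t-2$, to which (7) applies because $\lambda(t)\le4t-4$. By (M), every number in (5), and hence $y_n$, is at least
$$2+\min\Big\{q_n,\ \theta(n),\ \min_{0<a<n}\big(r_a+\theta(n-a)\big)\Big\}.\tag{10}$$

For $0<a<n$ we have $r_a\ge\theta(a)-1$, and (M) gives $\theta(a)+\theta(n-a)\ge\theta(n)-1$. So (L1) and (10) yield $r_n\ge\min\{x_n,q_n+3,\theta(n)+1\}$. Since $w_n\ge r_n$, (9) gives $q_n\ge\min\{r_n,\theta(n)\}$. Combining these,
$$r_n\ge\min\{x_n,\theta(n)+1\}.\tag{11}$$

Proposition 2 now gives $w_n\ge r_n\ge\theta(n)$, except in weight two of the untwisted case (O), where (6) applies. Then $q_n\ge\theta(n)$ by (9). ∎

**Corollary 6.** *Let $n\ge3$.*

1. *In cases (O) and (F), if $\operatorname{char}k>0$, then $r_n\ge\min\{2n,\lambda(n)+3\}$. For $n\ge5$, every number in (5) is then at least $\lambda(n)+2$.*
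2. *In case (N), $r_n\ge\min\{n-1,\lambda(n)-1\}$. If $\operatorname{char}k=0$, then $r_n\ge n-1$.*

*Proof.* (1) By (11), $r_a\ge\theta(a)+1$ for $a\ge3$. In particular $r_3\ge6$, and $r_a+\theta(n-a)\ge\theta(n)$ for $3\le a<n$.

For $a=1,2$ we have $r_a\ge a$. If $n\ge5$, then $a+\lambda(n-a)\ge\lambda(n)$, so (10) is at least $\lambda(n)+2$. If $n=4$, then (10) is at least $2+\min\{6,1+5,2+3\}=7$. Now apply (L1).

(2) Here $r_a\ge\theta(a)$ for all $a$, so (10) is at least $\theta(n)+1$. Apply (L1). ∎

### The 2-torsion

**Proposition 7.** *Assume (O) or (F), with $k=\mathbb F_2$. Then $q_{2^j}=3j$ for $j\ge1$, and $H_c^{3j+3}(P_{2^j})\ne0$ for $j\ge3$.*

*Proof.* Consider the exact sequence
$$H^2_c(P_2)\to H_c^2(\operatorname{Sym}^2N_1)\to H^3_c(N_2).$$
The first term has dimension 1 in case (O) and 0 in case (F). The second has dimension at least $\binom h2$, which is larger in both cases. Thus $q_2=3$.

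Suppose that $m\ge2$ is a power of two with $q_m=\theta(m)$, and put $n=2m$. By Lemma 1(2), the open stratum $\operatorname{Sym}^2(N_m\times\mathbb R)$ of $\mathcal D_n$ has nonzero cohomology in degree $q_m+3=\theta(n)$. The other strata have no cohomology below that degree, so $H_c^{\theta(n)}(\mathcal D_n)\ne0$. By (8), this group injects into $H_c^{\theta(n)+1}(N_n\times\mathbb R)$. Hence $q_n=\theta(n)$.

Finally, let $n=2^j\ge8$. By Corollary 6, no subquotient of $\mathcal H^2$ in Lemma 4 has cohomology below degree $3j$. So the nonzero group $H_c^{3j}(N_n)$ injects into $E_2^{3j,2}$. We have $y_n\ge3j+2$ and $x_n\ge2n>3j+2$. By (L2), $E_2^{3j,2}$ injects into $H_c^{3j+3}(P_n)$. ∎

## 6. Characteristic zero

In this section $\operatorname{char}k=0$, we are in case (O) or (F), and $n\ge3$.

We know that $q_m\ge2m-1$, and (11) gives $r_m\ge2m$ for $m\ge3$. Since $\sum t_{m,i}\le j$, the number (5) is at least $r_a+2(n-a)+j$. Hence row $2j$ of (4), for $j\geq1$, lies in total degrees at least
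$$2n-2+j\ \text{ in the untwisted case (O)},\qquad2n-1+j\ \text{ otherwise}.\tag{12}$$
We now examine row 2 more closely.

**Lemma 8.** *In the untwisted case (O), $E_2^{p,2}=0$ for $p<2n-2$, and $\dim E_2^{2n-2,2}\ge\Delta_{n-1}$. In case (F), $\dim E_2^{2n-2,2}$ equals $\Delta_{n-1}$ if $\chi=1$, and is zero if $\chi\ne1$.*

*Proof.* **A resolution of $\mathcal H^2$.** Let $\mathcal C^s$ be the direct image on $P_n$ of the constant sheaf on
$$\coprod P_{n_0}\times\dots\times P_{n_s},\qquad\sum n_i=n,\quad n_1,\dots,n_s>0.$$
Adding cyclically adjacent factors makes $\mathcal C^\bullet$ a complex of sheaves. Its stalk at $\rho$ is dual to the multidegree-$\rho$ part of the normalized Hochschild complex of the polynomial ring $k[P]$, where $P$ is regarded as a discrete monoid.

The first Eulerian idempotents, acting by permutations of the last $s$ factors, cut out a direct summand $\mathcal C^\bullet_{(1)}$, the Harrison complex. In characteristic zero, Harrison homology is the homology of the cotangent complex shifted up by one [Lo, §§3.5, 4.5]. For a polynomial ring it is $\Omega^1$, in degree one.

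The multidegree-$\rho$ part of $\Omega^1_{k[P]}$ has one basis element for each distinct irreducible summand $\pi$ of $\rho$. The dual cocycle is the function
$$(\alpha,\beta)\longmapsto\text{the multiplicity of }\pi\text{ in }\beta.$$

The maps $\phi_b$ of Lemma 4, followed by restriction to the centre of $U(b)$, give a map $\mathcal H^2\to\mathcal C^1$. It sends the basis element corresponding to $\pi$ to exactly this cocycle. So $\mathcal C^\bullet_{(1)}$ is quasi-isomorphic to $\mathcal H^2[-1]$.

Tensoring with $\mathcal L$ and dualizing the hypercohomology spectral sequence gives, in weight $n$,
$$\operatorname{Harr}_s(\mathcal R,\mathcal R)_{n,d}\Longrightarrow\big(E_2^{s+d-1,2}\big)^\vee.\tag{13}$$
Its higher differentials lower $s+d$ by one and strictly raise the internal degree $d$.

**The rows $d>n$.** We have $\mathcal R_{m,d}=0$ for $d<m$. Put $A=\bigoplus\mathcal R_{m,m}$. Then $C(\mathcal R)=C(A)\oplus C'$, where $C'$ is the part whose internal degree exceeds its weight.

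Since $\Lambda\subset A$, the complex $C'$ is a summand of $C(\mathcal R)/C(\Lambda)$. By Lemma 3 and (8), its homology in weight $n$ lies in total degrees at least $2n-1$.

In case (F), $C'$ itself lies in total degrees at least $2n$. This is because every nonzero $\mathcal R_{m,d}$ has $d\ge2m-1$, and those outside $A$ have $d\ge2m$.

**The row $d=n$.** Suppose that $\chi=1$. By §5, $A\cong H^*(\Sigma;k)$. Extend the scalars of $\mathfrak p$ to $k$. The trivial module has the resolution
$$0\to U\mathfrak p\to U\mathfrak p\otimes\mathfrak p_1\to U\mathfrak p\to k\to0,$$
where the leftmost term corresponds to the relation and is omitted in case (F); see [Lab].

Consequently the Chevalley–Eilenberg algebra $C^*(\mathfrak p)$ is a free commutative dg resolution of $A$, with $\mathfrak p_m^\vee$ in weight $m$ and total degree $2m-1$. Its module of Kähler differentials is $C^*(\mathfrak p;\mathfrak p^\vee)$. The Harrison homology of $A$ in weight $n$ and total degree $2n-i$ is therefore dual to $H_i(\mathfrak p;\mathfrak p)_n$.

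These last groups are the homology of the complex
$$\mathfrak p_{n-2}\to\mathfrak p_1\otimes\mathfrak p_{n-1}\to\mathfrak p_n,$$
with the first term omitted in case (F). The second map is the bracket, which is onto. The kernel of the first consists of central elements, and the surface Lie algebra has trivial centre for $g\ge2$ [AK]. So the row $d=n$ is concentrated in total degree $2n-1$, where it has dimension $\Delta_{n-1}$.

In case (F) with $\chi\ne1$, we have $H^*(J)=0$, so $\mathcal R_{1,1}$ is one-dimensional. The same computation applies to the free Lie algebra on one generator, and gives zero for $n\ge3$.

**Conclusion.** The left side of (13) vanishes below total degree $2n-1$. The bottom row receives no differentials, and in total degree $2n-1$ it supports none. In case (F) it is the only contribution in that degree. ∎

**Corollary 9.** *In case (O), exclude $(g,n)=(2,3)$. Then $r_n\ge2n+1$. In the untwisted case (O), $\dim H_c^{2n+1}(P_n)\ge\Delta_{n-1}$. In case (F), this dimension is $\Delta_{n-1}$ if $\chi=1$, and zero otherwise.*

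*Proof.* By (12) and Lemma 8, $y_n\ge2n$. By Proposition 2, $x_n\ge2n+1$. So (L1) gives the bound on $r_n$, and (L2) shows that
$$d_3:E_2^{2n-2,2}\to H^{2n+1}_c(P_n)$$
is injective. In case (F) it is also surjective, because $x_n\ge2n+2$ and, by (12), no higher row meets total degree $2n$. ∎

## 7. Proofs of the theorems

**From cohomology to homotopy.** The map $\det:BU(n)\to BU(1)$ is 4-connected. With (G), this shows that $\det:R_n\to J$ is bijective on $\pi_0$ and $\pi_1$. This holds for $n\ge1$ in cases (O) and (F), and for $n\ge3$ in case (N).

Since $U(n)$ is connected, $R_n\to M_n$ is bijective on $\pi_0$ and surjective on $\pi_1$ [Br, II.6]. Hence $\det:M_n\to J$, and therefore $M_n\to M_{n+1}$, is bijective on $\pi_0$ and $\pi_1$.

Work on one component, and put $\Pi=\pi_1J^0$. The pair $(M_{n+1},M_n)$ is a finite simplicial pair. So the first nonzero relative homology group of its universal cover, say in degree $d$, is a finitely generated module over the Noetherian commutative ring $\mathbb Z[\Pi]$. It surjects onto a residue field $k$ of this ring. That field is finite, and $\Pi$ acts on it through a character $\chi$. Then
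$$H^d_c(P_{n+1};\mathcal L)=H^d(M_{n+1},M_n;\mathcal L)\ne0.$$

By the Hurewicz theorem, if $r_{n+1}>e$ for all finite $k$ and all $\chi$, then $M_n\to M_{n+1}$ is $e$-connected. The same argument over $\mathbb Q[\Pi]$ gives the rational statement from fields of characteristic zero.

Our lower bounds for $r_n$ are nondecreasing in $n$, so they pass to $\iota_n$. Corollary 6 now gives Theorem A(1) and Theorem C. Corollary 9 gives the connectivity statement in Theorem B.

**Theorem A(2).** The nonvanishing is Proposition 7. For $n=2^j\geq 8$ we have $c(n-1)=3j+2$ and $c(n)=3j+3$. Suppose that $\iota_{n-1}$ were $(3j+3)$-connected and $\iota_n$ were $(3j+4)$-connected. The exact sequence of the triple $(M_\infty,M_n,M_{n-1})$ would then give $H^{3j+3}(M_n,M_{n-1};\mathbb F_2)=0$, a contradiction.

**The dimensions in Theorem B.** By [R] and [Law], $\pi_iM_\infty=0$ for $i\ge3$. The rational Hurewicz theorem gives
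$$V:=\pi_{2n+2}(M_n)\otimes\mathbb C\cong H_{2n+3}(\tilde M_\infty,\tilde M_n;\mathbb C).$$
Since $\iota_{n+1}$ is rationally $(2n+4)$-connected,
$$\operatorname{Hom}_\Pi(V,\mathbb C_\chi)\cong H^{2n+3}(M_\infty,M_n;\mathcal L)\cong H_c^{2n+3}(P_{n+1};\mathcal L).$$
Taking $\chi=1$, Corollary 9 gives $\dim V\ge\Delta_n$.

In case (F), $M_n$ is finitely covered by $(SU(n)^h/SU(n))\times J$. So $\Pi$ acts on $V$ through a finite group, and $V$ is a sum of characters. Corollary 9 then gives $\dim V=\Delta_n$.

**Positivity of $\Delta_n$ in case (O).** Direct calculation gives $\Delta_2=\binom{2g}3-2g$, which is positive for $g\ge3$.

Let $n\ge3$, and put $s_m=\sum_{d\mid m}dp_d$ and $s_0=2$. The generating function for the $p_m$ gives $s_1=2g$ and $s_{m+1}=2gs_m-s_{m-1}$. Hence $s_{m+1}\ge(2g-\frac12)s_m\ge\frac72s_m$ for $m\ge1$. Also
$$s_m-\sum_{1\le d\le m/2}s_d\le mp_m\le s_m.$$
Therefore
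$$n\Delta_n\ge\frac{s_{n+1}}{n+1}-\frac{s_{n-1}}{n-1}-2g\sum_{1\le d\le n/2}s_d.$$

The second term is at most one sixth of the first. The third is at most $\frac75\cdot2g\,s_{\lfloor n/2\rfloor}\le\frac85s_{\lfloor n/2\rfloor+1}$. So
$$n\Delta_n\ge s_{n+1}\left(\frac5{6(n+1)}-\frac85\Big(\frac27\Big)^{\lceil n/2\rceil}\right).$$
The bracket is positive for $n=3$ and $n=4$, and its positivity is preserved under $n\mapsto n+2$. This completes the proof of Theorem B. ∎
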